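\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathbf{G}}

\begin{document}

\title{RANDOM MATRIX THEORY FOR SOUND PROPAGATION IN THE OCEAN:\\
EXACT RATE OF THE APPROACH TO UNIVERSAL SPECTRAL STATISTICS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider long-range sound propagation in a random ocean waveguide with $M\ge5$ trapped modes. Simulations by D.~Makarov showed that the random matrix propagator of K.~C.~Hegewisch and S.~Tomsovic reproduces the spectral statistics of the parabolic equation at long ranges, but not at short ones. We prove that, in the weak-scattering limit, both propagators tend to the circular unitary ensemble, and we find the exact rate for arbitrary mode coupling coefficients. No statistic, of whatever order, relaxes more slowly than the slowest second moment. The rate lies between $1-1/M$ and $1$ times the rate of equipartition of the mean mode energies. We also show that ensembles with independent matrix elements generically fail at finite ranges, whereas an ensemble with correlated diagonal elements is correct uniformly in range. The method also proves a conjecture of Alon and Puder on random walks in the unitary group for all weighted graphs with at least five vertices.
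\end{abstract}

\section{Introduction}
\label{Intro}

Internal waves couple the normal modes of the deep-ocean sound channel, so a wavefield at long range has to be described statistically. The kinetic approach does this through equations for mode energies and cross-mode coherences \cite{DT,CM}. The approach of Hegewisch and Tomsovic \cite{HT12,HT13} uses the random matrix theory (RMT) to generate whole realizations of the propagator, as products of unitary matrices built from independent Gaussian numbers.

Makarov \cite{Mak} tested this construction against numerical solutions of the parabolic equation (PE) for two waveguides and two frequencies, and later extended it to adiabatically varying waveguides \cite{Mak2}. At long ranges the level spacing distributions of the two propagators nearly coincide and approach the Wigner form. At short ranges they can differ, which he attributed to cross-mode correlations. These results leave two questions open. At what rate does the spectral statistics become universal? And can a random matrix propagator be correct at all ranges?

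The existing theory does not answer the first question. In the weak-scattering limit the mode amplitudes form a diffusion process, and the mean mode energies relax at the rate $\lambda$ given by the gap of the coupled power equations \cite{DT,PK,FGPS}. Fourth moments are analyzed in Ref.~\cite{Gar}. A theorem of Kim and Sau \cite{KS} gives the same rate $\lambda$ for all moments of the mode energies, that is, for the moduli of one column of the propagator. Level spacings, however, involve all columns, their phases, and moments of all orders. One therefore needs a gap that holds in every representation of the unitary group. Alon and Puder \cite{AP} posed such a problem for a closely related random walk and solved it in special cases, among them that of equal couplings. Caputo, Quattropani and Sau \cite{CQS} settled the one-column part of their conjecture and left the statement on the whole group open.

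In the present work we find this gap for arbitrary couplings (Theorem~\ref{th-gap}). It gives the exact rate at which the PE and RMT propagators approach the circular unitary ensemble (CUE) (Theorem~\ref{th-cue}). We then answer the second question (Theorem~\ref{th-all}). All results are analytical.

Sections \ref{Model} and \ref{RMT} define the waveguide model and the random matrix ensembles. Section \ref{Moments} derives the moments of the propagators. The gap is found in Section \ref{Gap} and applied to spectral statistics in Section \ref{Stat}. The Summary discusses the results and their limits.

\section{Unitary propagator and model of the waveguide}
\label{Model}

We start from the standard parabolic equation
\begin{equation}
\frac{i}{k_0}\frac{\partial\Psi}{\partial r}=-\frac{1}{2k_0^2}\frac{\partial^2\Psi}{\partial z^2}+[U(z)+\eps V(r,z)]\Psi ,
\end{equation}
where $r$ is range, $z$ is depth, $k_0$ is the reference wavenumber, $U$ describes the background sound-speed profile, and $\eps V=\delta c/c_0$ is the random inhomogeneity. Let $\psi_m(z)$ be the real normal modes at $\eps=0$ and $E_m$ their eigenvalues. As in the RMT approach, only the $M$ trapped modes are retained. We assume $M\ge5$ throughout. The \emph{PE propagator} is the unitary $M\times M$ matrix that solves
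\begin{equation}
i\frac{d\G}{dr}=[k_0\mathbf E+\eps\mathbf v(r)]\G,\qquad \G(0)=\mathbf I,\qquad v_{mn}=k_0\int\psi_mV\psi_n\,dz,
\end{equation}
with $\mathbf E=\operatorname{diag}(E_m)$. The weak-scattering limit is $\eps\to0$ for a fixed waveguide. The scaled range is $\tau=\eps^2r$.

Angular brackets denote averaging. Put $\omega_{mn}=k_0(E_m-E_n)$, $R_{mn}(s)=\av{v_{mn}(s)v_{mn}(0)}$, and
\begin{equation}
\begin{gathered}
\Gamma_{mn}=\int_{-\infty}^{\infty}R_{mn}(s)\cos\omega_{mn}s\,ds\quad(m\ne n),\qquad
C_{mn}=\int_{-\infty}^{\infty}\av{v_{mm}(s)v_{nn}(0)}\,ds,\\
b_m=\sum_{n\ne m}\int_0^{\infty}R_{mn}(s)\sin\omega_{mn}s\,ds .
\end{gathered}
\label{par}
\end{equation}
These are the mode coupling rates, the covariance of the modal phase fluctuations, and the mean wavenumber shifts. By the Wiener--Khinchin theorem, $\Gamma_{mn}\ge0$ and the matrix $C$ is positive semidefinite. We make three assumptions.
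\begin{enumerate}
\item[(i)] The process $\mathbf v(r)$ is stationary, continuous and bounded, with zero mean. There is a length $\ell$ such that its values for $r\le r_0$ are independent of its values for $r\ge r_0+\ell$.
\item[(ii)] The $M(M-1)$ numbers $\omega_{mn}$, $m\ne n$, are distinct.
\item[(iii)] The graph whose edges are the pairs with $\Gamma_{mn}>0$ is connected.
\end{enumerate}

The matrix $\mathbf L$ of the coupled power equations is defined by $(\mathbf Lx)_m=\sum_{n\ne m}\Gamma_{mn}(x_m-x_n)$. Its diagonal elements $d_m=\sum_{n\neq m}\Gamma_{mn}$ are the total scattering rates. Its smallest nonzero eigenvalue $\lambda$ is the equipartition rate, and is the best constant in the inequality
\begin{equation}
\sum_{m<n}\Gamma_{mn}|x_m-x_n|^2\ge\lambda\min_c\sum_m|x_m-c|^2 .
\label{poinc}
\end{equation}

\section{Random matrix ensembles for the propagator}
\label{RMT}

Fix a range step $\Delta r$. Following Refs.~\cite{HT12,HT13}, an \emph{RMT propagator} is a product of independent factors,
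\begin{equation}
\G(J\Delta r)=\G_J\cdots\G_1,\qquad
\G_j=\mathbf\Lambda(\Delta r)\,(\mathbf I+i\eps\mathbf A_j/2)^{-1}(\mathbf I-i\eps\mathbf A_j/2),
\label{cayley}
\end{equation}
where
\begin{equation}
\mathbf\Lambda(r)=\operatorname{diag}\bigl(e^{-i(k_0E_m+\eps^2b'_m)r}\bigr).
\label{Lam}
\end{equation}
Each $\mathbf A_j$ is a copy of a Hermitian Gaussian matrix $\mathbf A$ with zero mean. Its elements above the diagonal are independent circular complex variables, and are independent of the diagonal. The covariances are
\begin{equation}
\av{|A_{mn}|^2}=\Gamma'_{mn}\Delta r\quad(m\ne n),\qquad \av{A_{mm}A_{nn}}=C'_{mn}\Delta r .
\label{cov}
\end{equation}
Thus an ensemble is specified by a triple $(\Gamma',C',b')$. We require $\Gamma'$ to satisfy (iii).

We call an ensemble \emph{independent} if $C'$ is diagonal. The Hegewisch--Tomsovic ensemble is the independent ensemble with $b'=0$ and with the variances of first-order perturbation theory,
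\begin{equation}
\Gamma'_{mn}=\int_{-\Delta r}^{\Delta r}\Bigl(1-\frac{|s|}{\Delta r}\Bigr)R_{mn}(s)\cos\omega_{mn}s\,ds .
\label{HT}
\end{equation}
The same integral with $n=m$ gives $C'_{mm}$. Its authors noted that residual correlations and a phase drift are left out \cite{HT13}.

We also introduce the \emph{correlated ensemble}, defined by
\begin{equation}
(\Gamma',C',b')=(\Gamma,C,b).
\label{corr}
\end{equation}
Its diagonal is sampled by applying the fixed matrix $(C\Delta r)^{1/2}$ to a vector of standard normal numbers. This adds $O(M^2)$ operations per step.

In Sections \ref{Moments}--\ref{Long} every statement applies both to the PE propagator and to any RMT propagator, each with its own triple. We drop the primes unless two propagators are compared. In particular, $\mathbf\Lambda(r)$ for the PE is given by Eq.~(\ref{Lam}) with $b$ in place of $b'$. For an RMT propagator, $r$ is a multiple of $\Delta r$.

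\section{RMT modeling vs the parabolic equation. I. Moments}
\label{Moments}

By a \emph{statistic} we mean a function $F(\G)$ that is unchanged by a common phase factor, $\G\to e^{i\theta}\G$. Intensities, coherences, level spacings and eigenfunction characteristics are all of this kind.

Moments of all orders are conveniently organized by the finite-dimensional unitary representations $\rho$ of the group $U(M)$. A representation is \emph{balanced} if $\rho(e^{i\theta}\mathbf I)=1$ for all $\theta$. For example, the tensor product of $k$ copies of $\G$ and $k$ copies of its complex conjugate is balanced, and its average contains the moments of order $2k$. By the Peter--Weyl theorem, every continuous statistic is a uniform limit of linear combinations of matrix elements of irreducible balanced representations.

Define the generators $X_{mn}=X_{nm}^\dagger$ by $\rho(e^{-i\mathbf A})=\exp(-i\sum A_{mn}X_{mn})$. They have the commutation relations of the matrix units. The \emph{relaxation operator} is
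\begin{equation}
H=\sum_{m<n}\Gamma_{mn}h_{mn}+\frac12\sum_{m,n}C_{mn}X_{mm}X_{nn},\qquad
h_{mn}=\frac12(X_{mn}X_{nm}+X_{nm}X_{mn}).
\label{H}
\end{equation}
It is nonnegative and commutes with every $X_{mm}$, hence with $\rho(\mathbf\Lambda)$. If $Hf=0$, then $X_{mn}f=X_{nm}f=0$ whenever $\Gamma_{mn}>0$. By (iii), these matrix units generate all traceless matrices under commutation, so $f$ is invariant under $SU(M)$. Therefore $H>0$ in every nontrivial irreducible balanced representation.

The next statement is a form of the classical diffusion approximation \cite{PK,FGPS}. We give a proof because we need uniformity in range.

\begin{proposition}
\label{pr}
For every balanced representation $\rho$,
\begin{equation}
\av{\rho(\G(r))}=\rho(\mathbf\Lambda(r))\,e^{-\tau H}+O(\eps)
\label{limit}
\end{equation}
uniformly in $r\ge0$.
\end{proposition}

\begin{proof}
We may take $\rho$ irreducible and nontrivial, so that $\|e^{-\tau H}\|\le e^{-c\tau}$ with $c>0$.

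Consider the PE first. The unitary operator $Y(r)=\rho(e^{ik_0\mathbf Er}\G(r))$ obeys
\[
dY/dr=\eps B(r)Y,\qquad B(r)=-i\sum v_{mn}(r)e^{i\omega_{mn}r}X_{mn}.
\]
Let $r\ge2\ell$. By (i), $\av{B(r)Y(r-\ell)}=0$, and therefore
\[
\frac{d\av{Y(r)}}{dr}=\eps^2\int_0^\ell\av{B(r)B(r-s)Y(r-s)}\,ds .
\]
Both $Y(r-s)$ and $Y(r)$ differ by $O(\eps)$ from $Y(r-2\ell)$, which is independent of $B(r)B(r-s)$. Hence
\[
\frac{d\av{Y}}{dr}=\eps^2\mathcal K(r)\av{Y}+O(\eps^3),\qquad \mathcal K(r)=\int_0^\ell\av{B(r)B(r-s)}\,ds .
\]
The term of $\mathcal K$ containing $X_{mn}X_{pq}$ oscillates with frequency $\omega_{mn}+\omega_{pq}$. By (ii), this frequency vanishes only if $(p,q)=(n,m)$, or if $m=n$ and $p=q$. Since $[X_{mn},X_{nm}]=X_{mm}-X_{nn}$, these terms add up to $-\mathcal H$, where $\mathcal H=H+i\sum b_mX_{mm}$. Thus $\mathcal K=-\mathcal H+d\mathcal N/dr$ with $\mathcal N(r)$ bounded. The function $\tilde Y=(1-\eps^2\mathcal N)\av Y$ satisfies
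\[
d\tilde Y/dr=-\eps^2\mathcal H\tilde Y+O(\eps^3),\qquad \tilde Y(2\ell)=1+O(\eps).
\]
The accumulated error is at most $O(\eps^3)\int_0^\infty e^{-c\eps^2r}dr=O(\eps)$, which gives Eq.~(\ref{limit}). For $r\le2\ell$ the claim follows from $Y=1+O(\eps)$.

For an RMT propagator, the Cayley factor in Eq.~(\ref{cayley}) equals $\exp[-2i\arctan(\eps\mathbf A/2)]$. Eq.~(\ref{cov}) gives $\av{(\sum A_{mn}X_{mn})^2}=2H\Delta r$. Expanding in $\eps$, we find that
\[
T=\av{\rho(\G_j)}=T_0+O(\eps^3),\qquad T_0=\rho(\mathbf\Lambda(\Delta r))e^{-\eps^2H\Delta r}.
\]
Since $\|T\|\le1$, we have $\|T^J-T_0^J\|\le\|T-T_0\|\sum_{j\ge0}\|T_0\|^j=O(\eps)$.
\end{proof}

The second moments correspond to the action $\mathbf B\to\G\mathbf B\G^\dagger$ on matrices, where $X_{mn}$ is the commutator with a matrix unit. On diagonal matrices $H$ acts as $\mathbf L$. The matrix unit in the position $(m,n)$, $m\ne n$, is an eigenvector of $H$ with the eigenvalue
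\begin{equation}
\gamma_{mn}=\frac12(d_m+d_n)+\frac12(C_{mm}+C_{nn}-2C_{mn}).
\label{gmn}
\end{equation}
With $\Omega_{mn}=\omega_{mn}+\eps^2(b_m-b_n)$, we recover the familiar laws for mode energies and cross-mode coherences \cite{DT,CM,FGPS}:
\begin{equation}
\av{|G_{mn}|^2}=(e^{-\tau\mathbf L})_{mn}+O(\eps),\qquad
\av{G_{mm}G_{nn}^*}=e^{-i\Omega_{mn}r-\gamma_{mn}\tau}+O(\eps),
\label{second}
\end{equation}
where $m\ne n$ in the second formula. The slowest rate among the second moments is
\begin{equation}
\gamma=\min\bigl(\lambda,\ \min_{m\ne n}\gamma_{mn}\bigr).
\label{gamma}
\end{equation}
Applying Eq.~(\ref{poinc}) to the indicator of a set $\mathcal A$ of $k$ modes gives
\begin{equation}
\sum_{m\in\mathcal A,\;n\notin\mathcal A}\Gamma_{mn}\ge\lambda\,\frac{k(M-k)}{M}.
\label{cut}
\end{equation}
In particular $d_m\ge(1-1/M)\lambda$. As $\gamma_{mn}\ge(d_m+d_n)/2$, it follows that
\begin{equation}
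(1-1/M)\lambda\le\gamma\le\lambda,\qquad\text{and}\qquad \gamma=\lambda\ \text{ if }\ \min_m d_m\ge\lambda .
\label{sandwich}
\end{equation}

\section{Spectrum of the relaxation operator}
\label{Gap}

Our main result is that higher moments bring no slower rates.

\begin{theorem}
\label{th-gap}
Let $M\ge5$, let the rates $\Gamma_{mn}\ge0$ satisfy (iii), and let $C$ be positive semidefinite. Then $H\ge\gamma$ in every nontrivial irreducible balanced representation of $U(M)$.
\end{theorem}

The bound is attained on traceless matrices, by the preceding calculation. To prove it, fix the representation and split it into the joint eigenspaces of the operators $X_{mm}$. The eigenvalues form an integer vector $w$ with $\sum w_m=0$, called the \emph{weight}. Each weight space is invariant under $H$.

For a pair of modes $e=\{m,n\}$, the operators $X_{mn}$, $X_{nm}$ and $(X_{mm}-X_{nn})/2$ are the components $J_+$, $J_-$ and $J_z$ of an angular momentum. Denoting the corresponding spin by $j$, we have
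\begin{equation}
h_e=j(j+1)-J_z^2,\qquad J_z=(w_m-w_n)/2 .
\label{spin}
\end{equation}

\subsection{Vectors of nonzero weight}

Since $j\ge|J_z|$, Eq.~(\ref{spin}) gives $h_e\ge|J_z|$. On the space of weight $w$ we obtain
\begin{equation}
H\ge\frac12\sum_{m<n}\Gamma_{mn}|w_m-w_n|+\frac12\sum_{m,n}C_{mn}w_mw_n .
\label{nonzero}
\end{equation}
Let $w\ne0$. List the nonempty sets among $\{m:w_m\ge t\}$ and $\{m:w_m\le-t\}$, $t=1,2,\dots$, with repetitions. There are at least two of them, and none contains all modes. Exactly $|w_m-w_n|$ of them separate $m$ from $n$. So the first term in Eq.~(\ref{nonzero}) is half the sum, over the list, of the left-hand sides of Eq.~(\ref{cut}).

If the list has three or more sets, then $H\ge\frac32(1-1/M)\lambda\ge\lambda$. Otherwise $w$ has $k$ entries $+1$, $k$ entries $-1$, and zeros elsewhere. For $2\le k\le M/2$ we get $H\ge\lambda k(M-k)/M\ge\lambda$. For $k=1$ the right-hand side of Eq.~(\ref{nonzero}) is one of the $\gamma_{mn}$. In all cases $H\ge\gamma$.

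\subsection{Vectors of zero weight}

It remains to show that $H=\sum_e\Gamma_eh_e\ge\lambda$ on the zero-weight space $Z$. We write $(f,g)$ for the scalar product.

Diagonal unitary matrices act trivially on $Z$, and permutation matrices preserve $Z$. Let $s_e$ be the operator on $Z$ that exchanges the two modes of $e$. Up to a diagonal matrix this exchange is a spin rotation by $\pi$ about a transverse axis, so $s_e=(-1)^j$ on $Z$. Let $P_e$ be the projector in $Z$ onto $j=0$, and $Q_e$ the projector onto even $j\ge2$. Eq.~(\ref{spin}) yields $h_e\ge(1-s_e)+6Q_e$. Hence
\begin{equation}
H\ge S+6\sum_e\Gamma_eQ_e,\qquad S=\sum_e\Gamma_e(1-s_e).
\label{HS}
\end{equation}

Call a vector \emph{symmetric} if all permutations fix it. We use the theorem of Caputo, Liggett and Richthammer \cite{CLR}, formerly the Aldous conjecture: \emph{in any unitary representation of the permutation group of $M$ objects,}
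\begin{equation}
S\ge\lambda\quad\text{on the orthogonal complement of the symmetric vectors.}
\label{clr}
\end{equation}
On symmetric vectors $S$ vanishes, so their decay must come from the $Q_e$. But the $Q_e$ mix symmetric and nonsymmetric vectors, and there is no slack in Eq.~(\ref{clr}) to absorb the mixed terms. We deal with this by mapping the problem onto a two-particle problem that is the same for all $\rho$. Two lemmas are needed.

The first concerns three modes with equal couplings. The constant $4/3$ is known \cite{AP}. The proof follows the method of Carlen, Carvalho and Loss \cite{CCL}, and the use of three-site estimates goes back to Caputo \cite{Cap}.

\begin{lemma}
\label{l-three}
The operator $q=3-P_{12}-P_{13}-P_{23}$ on $Z$ satisfies $q^2\ge\frac43q$.
\end{lemma}

\begin{proof}
The vectors with $w_4=\dots=w_M=0$ carry a representation of $U(3)$ whose zero-weight space is $Z$. Each irreducible component is realized in $L^2(U(3))$. It is therefore enough to consider functions of the three orthogonal complex lines $u_1,u_2,u_3$ spanned by the columns of a Haar-distributed matrix. On such functions $P_{12}$ is the conditional average at fixed $u_3$, and similarly for the other pairs.

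Thus $P_{12}+P_{13}+P_{23}=\mathcal R\mathcal R^\dagger$, where $\mathcal R(\phi_1,\phi_2,\phi_3)=\sum_k\phi_k(u_k)$. Its nonzero spectrum is that of $\mathcal R^\dagger\mathcal R$. This is a $3\times3$ block matrix with identities on the diagonal and an operator $\mathcal M$ elsewhere. Here $(\mathcal M\phi)(u)$ is the mean of $\phi$ over the lines orthogonal to $u$.

By unitary invariance, $\mathcal M$ acts as a number $\kappa_l$ on the spherical harmonics of bidegree $(l,l)$, $l=0,1,\dots$. One such harmonic is $\phi=(x_1x_2^*)^l$, where $x$ is a unit vector along $u$. Let $\xi$ be a complex Gaussian vector with covariance $\mathbf I-xx^\dagger$. Its direction is uniform in $u^\perp$ and independent of its length, and
\[
\av{(\xi_1\xi_2^*)^l}=l!\,(-x_1x_2^*)^l,\qquad\av{|\xi|^{2l}}=(l+1)!\,.
\]
Hence $\kappa_l=(-1)^l/(l+1)$. The eigenvalues of $\mathcal R^\dagger\mathcal R$ are $1+2\kappa_l$ and $1-\kappa_l$. Apart from the value $3$, none exceeds $5/3$. So the spectrum of $q$ lies in $\{0\}\cup[4/3,3]$.
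\end{proof}

Now define the two-particle problem. Take functions $\Phi(m,n)=\Phi(n,m)$ with the norm $\|\Phi\|^2=\sum_{m\le n}|\Phi(m,n)|^2$. Permutations act on both arguments, which defines $s_e$ and $S$ on these functions. For $e=\{m,n\}$ let $\chi_e$ be the unit vector with
\[
\chi_e(m,m)=\chi_e(n,n)=1/\sqrt6,\qquad\chi_e(m,n)=-2/\sqrt6,
\]
and zero elsewhere. The $\chi_e$ are linearly independent. Denote their span by $Z_2$. The next lemma is the two-particle case of the argument of Kim and Sau \cite{KS}.

\begin{lemma}
\label{l-two}
For all $\Phi\in Z_2$, \ $(\Phi,S\Phi)+6\sum_e\Gamma_e|(\chi_e,\Phi)|^2\ge\lambda\|\Phi\|^2$.
\end{lemma}

\begin{proof}
The coefficient of $\Gamma_{mn}$ on the left is
\[
\sum_{p\ne m,n}|\Phi(m,p)-\Phi(n,p)|^2+|\Phi(m,m)-\Phi(n,n)|^2+|\Phi(m,m)+\Phi(n,n)-2\Phi(m,n)|^2 .
\]
The last two terms add up to $2|\Phi(m,m)-\Phi(n,m)|^2+2|\Phi(m,n)-\Phi(n,n)|^2$. So the coefficient is at least $\sum_p|\Phi(m,p)-\Phi(n,p)|^2$. By Eq.~(\ref{poinc}), the left-hand side is at least
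\[
\lambda\sum_p\min_c\sum_m|\Phi(m,p)-c|^2\ge\frac\lambda2\sum_p\min_c\sum_m(1+\delta_{mp})|\Phi(m,p)-c|^2 .
\]
Each $\chi_e$, and hence $\Phi$, satisfies $\sum_m(1+\delta_{mp})\Phi(m,p)=0$ for all $p$. The last minimum is therefore attained at $c=0$, and the right-hand side equals $\lambda\|\Phi\|^2$.
\end{proof}

\subsection{Reduction to the two-particle problem}

\begin{lemma}
\label{l-red}
Let $M\ge5$, $a\ge0$ and $\eta\le\lambda$. Suppose that
\[
(\Phi,S\Phi)+a\sum_e\Gamma_e|(\chi_e,\Phi)|^2\ge\eta\|\Phi\|^2\quad\text{for all }\Phi\in Z_2 .
\]
Then $S+a\sum_e\Gamma_eQ_e\ge\eta$ on $Z$.
\end{lemma}

\begin{proof}
Write $f\in Z$ as $f=g+u$, where $g$ is symmetric and $u$ is orthogonal to the symmetric vectors. If $g=0$, Eq.~(\ref{clr}) suffices. Let $g\ne0$.

\emph{Step 1: an auxiliary vector.} A symmetric vector $y$ contains only even spins for each pair, so $Q_ey=(1-P_e)y$. The operator $\sum_eQ_e$ commutes with permutations. It is positive definite on symmetric vectors, because $P_ey=y$ for all $e$ implies $Hy=0$ and so $y=0$. Hence there is a symmetric $y$ with
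\begin{equation}
\sum_eQ_ey=\Bigl\|\sum_e\chi_e\Bigr\|\,\frac{g}{\|g\|}.
\label{y}
\end{equation}

\emph{Step 2: its Gram matrix.} By symmetry, the products $(Q_ey,Q_{e'}y)$ are real and take only three values. They equal $\alpha_0$ if $e=e'$, $\alpha_1$ if the pairs share one mode, and $\alpha_2$ if they are disjoint. For the products $(\chi_e,\chi_{e'})$ the three values are $1$, $1/6$ and $0$.

Projectors of disjoint pairs commute, so $\alpha_2\ge0$. Lemma~\ref{l-three} applied to $y$ gives $3\alpha_0+6\alpha_1\ge4\alpha_0$, that is,
\[
\beta=\alpha_1-\alpha_0/6\ge0 .
\]
By Eq.~(\ref{y}) the two Gram matrices have the same row sum, namely $1+(M-2)/3=(M+1)/3$. This can be written as
\begin{equation}
\frac{M+1}{3}(1-\alpha_0)=2(M-2)\beta+\binom{M-2}{2}\alpha_2 .
\label{row}
\end{equation}
In particular, $\alpha_0\le1$.

\emph{Step 3: comparison of the Gram matrices.} Let $\mathbf N_1$ and $\mathbf N_2$ be the $0$--$1$ matrices, indexed by pairs, that mark pairs sharing one mode and disjoint pairs, respectively. They have three joint eigenspaces: the constants, the functions $x_m+x_n$ with $\sum x_m=0$, and the orthogonal complement of these two. The eigenvalues of $(\mathbf N_1,\mathbf N_2)$ on them are
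\[
\Bigl(2(M-2),\ \tbinom{M-2}{2}\Bigr),\qquad(M-4,\ 3-M),\qquad(-2,\ 1).
\]
The Gram matrix of the $\chi_e$ minus that of the $Q_ey$ equals
\[
(1-\alpha_0)(\mathbf I+\mathbf N_1/6)-\beta\mathbf N_1-\alpha_2\mathbf N_2 .
\]
By Eq.~(\ref{row}), its first eigenvalue is zero, and the other two satisfy
\begin{align*}
\frac{M+2}{6}(1-\alpha_0)-(M-4)\beta+(M-3)\alpha_2&\ge\frac{3M}{M+1}\,\beta\ge0,\\
\frac23(1-\alpha_0)+2\beta-\alpha_2&\ge\frac{(M-1)(M-5)}{M+1}\,\alpha_2\ge0 .
\end{align*}
Thus the linear map $\mathcal T:Z_2\to Z$ defined by $\mathcal T\chi_e=Q_ey$ has norm at most one. It commutes with permutations, because $y$ is symmetric.

\emph{Step 4: transfer of the inequality.} Put $\Phi=\mathcal T^\dagger f$. Its symmetric part is $\mathcal T^\dagger g$, and the rest is $\mathcal T^\dagger u$. The symmetric vectors of $Z_2$ are the multiples of $\chi=\sum\chi_e/\|\sum\chi_e\|$, and $\mathcal T\chi=g/\|g\|$ by Eq.~(\ref{y}). Therefore $\|\mathcal T^\dagger g\|=\|g\|$.

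By Eq.~(\ref{clr}), $S-\eta\ge0$ on the complements of the symmetric vectors in both spaces. The map $\mathcal T^\dagger$ commutes with $S$, and so with $(S-\eta)^{1/2}$ on these complements. Hence
\[
(\Phi,(S-\eta)\Phi)=\|\mathcal T^\dagger(S-\eta)^{1/2}u\|^2-\eta\|g\|^2\le(f,(S-\eta)f).
\]
Moreover,
\[
|(\chi_e,\Phi)|^2=|(Q_ey,Q_ef)|^2\le\alpha_0\|Q_ef\|^2\le\|Q_ef\|^2 .
\]
Combining the two estimates with the hypothesis, we obtain
\[
(f,(S-\eta)f)+a\sum_e\Gamma_e\|Q_ef\|^2\ge(\Phi,(S-\eta)\Phi)+a\sum_e\Gamma_e|(\chi_e,\Phi)|^2\ge0 .\qedhere
\]
\end{proof}

Lemma~\ref{l-two} is the hypothesis of Lemma~\ref{l-red} for $a=6$ and $\eta=\lambda$. Together with Eq.~(\ref{HS}), this gives $H\ge\lambda$ on $Z$ and completes the proof of Theorem~\ref{th-gap}.

\medskip
\noindent\textbf{Remark.} Alon and Puder \cite{AP} study the walk in which a pair $e$, or more generally a subset, is mixed by a Haar-distributed matrix at the rate $\Gamma_e$. They conjecture that its gap over all representations equals the gap $g_2$ of the uniform reshuffling process with two particles. They show that $g_2$ belongs to the spectrum, and that it suffices to bound $\sum\Gamma_e(1-P_e)$ on the spaces $Z$.

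On $Z$ we have $2(1-P_e)=1-s_e+2Q_e$. The two-particle reshuffling operator is $\frac12(S+2\sum\Gamma_e\chi_e\chi_e^\dagger)$. Its gap satisfies $g_2\le\lambda/2$, as the functions $x_m+x_n$ show, and $Z_2$ is orthogonal to the constants. Lemma~\ref{l-red} with $a=2$ and $\eta=2g_2$ therefore proves their conjecture for all connected weighted graphs with $M\ge5$ vertices. For disconnected graphs both gaps vanish. Subsets of more than two modes are not covered.

\section{RMT modeling vs the parabolic equation. II. Spectral statistics}
\label{Stat}

The level spacing distribution is determined by the averages of the statistics $F=M^{-1}\sum_m\phi(s_m)$, where $s_m$ are the spacings of neighboring eigenphases of $\G$ and $\phi$ is a continuous function. These statistics are continuous in $\G$. Another spectral characteristic is the form factor $\mathcal F(r)=\av{|\Tr\G(r)|^2}$, whose CUE value is $1$. By Eq.~(\ref{second}),
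\begin{equation}
\mathcal F(r)=\Tr e^{-\tau\mathbf L}+\sum_{m\ne n}e^{-i\Omega_{mn}r-\gamma_{mn}\tau}+O(\eps).
\label{ff}
\end{equation}

\subsection{Long ranges}
\label{Long}

\begin{theorem}
\label{th-cue}
Let $\G$ be the PE propagator or an RMT propagator, and let $\gamma$ be its rate (\ref{gamma}). The error terms below refer to $\eps\to0$ at fixed $F$ and are uniform in $r$.
\begin{enumerate}
\item[(a)] If $F$ is a product of $k$ elements of $\G$ and $k$ conjugate elements, with any $k$, then
\[
|\av{F(\G(r))}-\av F_{\rm CUE}|\le e^{-\gamma\tau}+O(\eps).
\]
\item[(b)] Fix $\tau_0>0$. There is a constant $K=K(\Gamma,C,\tau_0)$ such that, for every continuous statistic $F$ and all $\tau\ge\tau_0$,
\[
|\av{F(\G(r))}-\av F_{\rm CUE}|\le K\sigma_F\,e^{-\gamma\tau}+o(1),
\]
where $\sigma_F$ is the standard deviation of $F$ in the CUE.
\item[(c)] The exponent $\gamma$ cannot be increased. If $\min_md_m>\lambda$, it is attained by the spectral form factor.
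\end{enumerate}
\end{theorem}

\begin{proof}
(a) Such an $F$ is a matrix element, between unit vectors, of a balanced representation. The CUE average of this representation is the projector onto the invariant vectors. On their complement $\|e^{-\tau H}\|\le e^{-\gamma\tau}$ by Theorem~\ref{th-gap}. Now apply Proposition~\ref{pr}.

(b) Let $\mathbf W_\tau$ be a Hermitian Brownian motion whose covariance per unit $\tau$ is that of $\mathbf A/\sqrt{\Delta r}$ in Eq.~(\ref{cov}), with the parameters $\Gamma$ and $C$. Let $\mathbf D_\tau$ solve the Stratonovich equation $d\mathbf D=-i\,d\mathbf W\circ\mathbf D$, $\mathbf D_0=\mathbf I$. Then $\av{\rho(\mathbf D_\tau)}=e^{-\tau H}$. Proposition~\ref{pr} and uniform approximation of $F$ by matrix elements give
\begin{equation}
\sup_{r\ge0}\bigl|\av{F(\G(r))}-\av{F(\mathbf\Lambda(r)\mathbf D_\tau)}\bigr|\to0 .
\label{unif}
\end{equation}
By (iii), the noise directions generate the Lie algebra of $U(M)$ modulo phases. By H\"ormander's theorem \cite{Hor}, for $\tau>0$ the matrix $\mathbf D_\tau$ has a smooth density $p_\tau$ with respect to the Haar measure on this compact group. The Plancherel formula and Theorem~\ref{th-gap} yield
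\[
\|p_\tau-1\|_2^2=\sum_{\rho}(\dim\rho)\Tr e^{-2\tau H}\le e^{-2\gamma(\tau-\tau_0)}\|p_{\tau_0}-1\|_2^2 ,
\]
where the sum is over nontrivial irreducible balanced representations. Multiplication by $\mathbf\Lambda(r)$ preserves the Haar measure, which is the CUE. The Cauchy--Schwarz inequality now gives (b) with $K=e^{\gamma\tau_0}\|p_{\tau_0}-1\|_2$.

(c) One of the moments (\ref{second}) relaxes at exactly the rate $\gamma$. If $\min d_m>\lambda$, then all $\gamma_{mn}>\lambda=\gamma$. By Eq.~(\ref{ff}), the leading term of $\mathcal F-1$ is then a positive integer multiple of $e^{-\lambda\tau}$.
\end{proof}

Theorem~\ref{th-cue} establishes the long-range agreement observed in Ref.~\cite{Mak} for every waveguide of Section~\ref{Model}. It also shows why the neglected phase correlations do no harm there. By Eq.~(\ref{sandwich}), the matrix $C$ can change $\gamma$ by at most $\lambda/M$. For $\Delta r\ge\ell$, Eq.~(\ref{HT}) gives
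\[
\Gamma'_{mn}-\Gamma_{mn}=-\frac1{\Delta r}\int_{-\infty}^\infty|s|R_{mn}(s)\cos\omega_{mn}s\,ds .
\]
Hence the rates of the Hegewisch--Tomsovic and PE propagators satisfy $|\gamma'-\gamma|\le\lambda/M+O(1/\Delta r)$.

\subsection{Arbitrary ranges}

Before the universal regime sets in, the correlations do matter.

\begin{theorem}
\label{th-all}
Let $\G$ be the PE propagator and $\G'$ an RMT propagator with step $\Delta r$.
\begin{enumerate}
\item[(a)] For the correlated ensemble (\ref{corr}), any fixed $\Delta r$, and every continuous statistic $F$,
\[
\sup_{J\ge0}\bigl|\av{F(\G(J\Delta r))}-\av{F(\G'(J\Delta r))}\bigr|\to0\quad\text{as }\eps\to0 .
\]
For polynomial statistics the supremum is $O(\eps)$.
\item[(b)] Suppose that $\delta=C_{mn}+C_{pq}-C_{mp}-C_{nq}\ne0$ for some four distinct modes, and let $\bar\gamma$ be the largest of $\gamma_{mn},\gamma_{pq},\gamma_{mp},\gamma_{nq}$. Suppose also that the numbers $e^{i\omega_{kl}\Delta r}$, $k\ne l$, are distinct. Then for every independent ensemble and every $\tau>0$,
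\[
\liminf_{\eps\to0}\ \sup_{J\ge0}|\mathcal F(J\Delta r)-\mathcal F'(J\Delta r)|\ge\sqrt2\,e^{-\bar\gamma\tau}\bigl(1-e^{-|\delta|\tau/4}\bigr)>0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Both propagators have the same $H$ and the same $\mathbf\Lambda(r)$. The claim follows from Eqs.~(\ref{limit}) and (\ref{unif}).

(b) By Eq.~(\ref{gmn}), $\gamma_{mn}+\gamma_{pq}-\gamma_{mp}-\gamma_{nq}=-\delta$. For an independent ensemble the same combination vanishes. So one of the four pairs, say $(m,n)$, has $|\gamma_{mn}-\gamma'_{mn}|\ge|\delta|/4$.

Consider $\lfloor1/\eps\rfloor$ consecutive steps starting near $r=\tau/\eps^2$. Over this window $\eps^2r$ changes by $O(\eps)$. By Eq.~(\ref{ff}), $\mathcal F-\mathcal F'$ is then, up to $O(\eps)$, a trigonometric polynomial in $J$ with constant coefficients. Its frequencies $0$ and $\omega_{kl}\Delta r$ are distinct modulo $2\pi$. Its mean square over the window therefore tends to the sum of the squared moduli of the coefficients. The terms $(m,n)$ and $(n,m)$ contribute at least
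\[
2\bigl(e^{-\gamma_{mn}\tau}-e^{-\gamma'_{mn}\tau}\bigr)^2\ge2e^{-2\bar\gamma\tau}\bigl(1-e^{-|\delta|\tau/4}\bigr)^2 .\qedhere
\]
\end{proof}

The hypotheses of (b) are mild. By (ii), the condition on $\Delta r$ excludes only a discrete set of steps. To illustrate the condition on $\delta$, take an inhomogeneity with a single vertical structure, $V=\zeta(r)\theta(z)$, where $\zeta$ has positive spectral density at zero wavenumber. Then $C_{mn}=c\,x_mx_n$ with $c>0$ and $x_m=\int\psi_m^2\theta\,dz$, so that $\delta=c(x_m-x_q)(x_n-x_p)$. The lower bound in (b) depends neither on the variances nor on the step, so tuning them cannot remove the discrepancy.

Ref.~\cite{Mak} also compares the mean mode numbers and participation ratios of the eigenfunctions. Continuous functions of these quantities, summed over eigenfunctions, are bounded statistics that are continuous outside the closed set of matrices with a repeated eigenvalue. This set has zero Haar measure. Such a statistic can thus be enclosed between two continuous ones that are arbitrarily close in $L^2$. Since $\|p_\tau\|_2\le\|p_{\tau_0}\|_2$, Theorems \ref{th-cue}(b) and \ref{th-all}(a) hold for it as well when $\tau\ge\tau_0$.

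\section{Summary}

We have compared random matrix propagators with the propagator of the parabolic equation in the weak-scattering limit. All their statistics tend to those of the circular unitary ensemble, and the exact relaxation length is $1/(\eps^2\gamma)$. This length equals the equipartition distance of the mean mode energies to within a factor $M/(M-1)$. The exponential rate at which level spacings and eigenfunctions become universal can therefore be read off from the $M\times M$ matrix of the coupled power equations, for any pattern of mode coupling.

At finite ranges, ensembles with independent elements generically give a wrong spectral form factor. The defect is removed by correlating the diagonal elements, using the limiting coupling rates, and including the mean wavenumber shifts. The resulting ensemble agrees with the parabolic equation uniformly in range, for any fixed step.

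Theorem~\ref{th-gap} is exact, but its acoustic consequences are asymptotic in $\eps$ at fixed $M$. The error for the PE propagator depends on the smallest difference between the numbers $\omega_{mn}$, which is small in a deep-ocean channel. When this difference is comparable with the scattering rates, correlations between off-diagonal elements survive, and they are not described here. Assumption (i) is an idealization of the internal wave field, and we have not estimated how the constant $K$ grows with $M$. Whether the correlated ensemble reproduces the particular short-range peaks found in Ref.~\cite{Mak} remains to be tested by simulation. Nearly equidistant mode spectra and waveguides with attenuation are natural subjects for further work.

\begin{thebibliography}{99}
\bibitem{DT} L. B. Dozier and F. D. Tappert, {\it J. Acoust. Soc. Amer.} {\bf 63} (1978) 353.
\bibitem{CM} J. A. Colosi and A. K. Morozov, {\it J. Acoust. Soc. Amer.} {\bf 126} (2009) 1026.
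\bibitem{HT12} K. C. Hegewisch and S. Tomsovic, {\it Europhys. Lett.} {\bf 97} (2012) 34002.
\bibitem{HT13} K. C. Hegewisch and S. Tomsovic, {\it J. Acoust. Soc. Amer.} {\bf 134} (2013) 3174.
\bibitem{Mak} D. Makarov, Random matrix theory for low-frequency sound propagation in the ocean: a spectral statistics test, arXiv:1705.10964 (2017).
\bibitem{Mak2} D. V. Makarov, Random matrix theory for an adiabatically-varying oceanic acoustic waveguide, arXiv:1801.07856 (2018).
\bibitem{PK} G. C. Papanicolaou and W. Kohler, {\it Comm. Pure Appl. Math.} {\bf 27} (1974) 641.
\bibitem{FGPS} J.-P. Fouque, J. Garnier, G. Papanicolaou and K. S\o lna, {\it Wave Propagation and Time Reversal in Randomly Layered Media} (Springer, New York, 2007), Chap.~20.
\bibitem{Gar} J. Garnier, Intensity fluctuations in random waveguides, arXiv:1906.06735 (2019).
\bibitem{KS} S. Kim and F. Sau, {\it Ann. Appl. Probab.} {\bf 34} (2024) 4899.
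\bibitem{AP} G. Alon and D. Puder, Aldous-type spectral gaps in unitary groups, arXiv:2603.00353 (2026).
\bibitem{CQS} P. Caputo, M. Quattropani and F. Sau, Aldous' spectral gap phenomena in stochastic exchange models, arXiv:2609.10450 (2026).
\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer, {\it J. Amer. Math. Soc.} {\bf 23} (2010) 831.
\bibitem{CCL} E. A. Carlen, M. C. Carvalho and M. Loss, {\it Acta Math.} {\bf 191} (2003) 1.
\bibitem{Cap} P. Caputo, {\it ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 4} (2008) 205.
\bibitem{Hor} L. H\"ormander, {\it Acta Math.} {\bf 119} (1967) 147.
\end{thebibliography}

\end{document}
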